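\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\lr}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Foliations on Normed Spaces]{Metric Foliations on Normed Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

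\begin{abstract}
We extend the classification of Riemannian foliations of Euclidean space to every finite dimensional space with a differentiable norm: modulo a linear subspace, the leaves of a metric foliation are the orbits of a group of isometric screw motions. The conclusion fails for every symmetric norm that is not differentiable.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a finite dimensional real vector space with a norm $\|\cdot\|$, which need not be symmetric. Foliations are $C^\infty$, non-singular, and have connected leaves. A foliation of $E$ with tangent distribution $V$ is called \textit{metric} if its linear holonomy along leafwise paths preserves the quotient norms of the spaces $E/V_x$. This is local equidistance of the leaves, required only to first order. For a Euclidean norm it defines the Riemannian foliations. For a smooth, strongly convex norm it defines the Finsler foliations, which are locally given by the isometric submersions of \'Alvarez Paiva--Dur\'an \cite{AD} (see also \cite{AAJ}).

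The Euclidean case is understood. Gromoll--Walschap \cite{GW97,GW01} described the Riemannian submersions of Euclidean space as quotients by screw motions, and Florit--Goertsches--Lytchak--T\"oben \cite{FGLT} reduced foliations to submersions. Speran\c ca--Weil \cite{SW} closed two gaps in \cite{GW01} and concluded that all Riemannian foliations of Euclidean space are homogeneous. Boltner \cite{Bo} and Lytchak--Wilking \cite{LW} allow singular leaves and low regularity, but keep a Riemannian ambient metric. For other norms, the case of codimension one amounts to the study of entire solutions of the eikonal equation, for which we refer to Caffarelli--Crandall \cite{CC}. This leaves the following question in arbitrary codimension:

\vspace{0.2cm}
\noindent\textit{Question.} For which norms does the Euclidean classification hold?
\vspace{0.2cm}

We show that one derivative of the norm is all it takes.

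\begin{theoremA}
Suppose that the norm of $E$ is differentiable on $E\setminus\{0\}$. Then a foliation of $E$ is metric if and only if, for some linear subspace $K$, its leaves are the preimages of the orbits of a free isometric action of a vector group on the normed space $E/K$.

If a symmetric norm is not differentiable on $E\setminus\{0\}$, then it admits a metric foliation that is not of this form.
\end{theoremA}

The norm need not be strictly convex or twice differentiable. If it is Euclidean, then $E=K\times E/K$ isometrically, and we recover the theorem of \cite{SW} by a proof that does not use the results of \cite{GW97,GW01,FGLT,SW}. For other norms the passage to $E/K$ is unavoidable (Corollary \ref{cor:lp}). As in \cite{SW}, the foliation itself is assumed to be smooth; we make no claim about non-smooth equidistant decompositions.

Section \ref{sec:statement} gives the precise statement and compares our strategy with the Euclidean one. The three steps of the proof occupy Sections \ref{sec:poly}--\ref{sec:orbits}.

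\section{Statement and strategy}\label{sec:statement}

\begin{theorem}\label{thm:main}
Let $\cF$ be a metric foliation of dimension $k$ and codimension $n$ on a space $E$ whose norm is differentiable on $E\setminus\{0\}$. Then
\begin{enumerate}
\item there are affine coordinates $E=\R^k\times\R^n$ and a homomorphism $\phi\colon\R^k\to SO(n)$ such that the leaves are the orbits of the action
\[
v\cdot(y,u)=(y+v,\phi(v)u),\qquad v,y\in\R^k,\ u\in\R^n;
\]
\item for $K=\ker(d\phi)\times\{0\}$, the induced action on $E/K$ is isometric.
\end{enumerate}
\end{theorem}

Conversely, the orbits of a free isometric action form a metric foliation, and taking preimages under $E\to E/K$ does not change the normed spaces $E/V_x$. So Theorem \ref{thm:main} gives the first half of the Theorem. The next example gives the second half. We write $h(p)=\max_{\|\xi\|\le1}\lr{p,\xi}$ for the dual norm on $E^*$, and recall that $\|\cdot\|$ is differentiable away from $0$ exactly when the unit sphere of $h$ contains no segment.

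\begin{example}
Suppose that the norm is symmetric and that $h=1$ on a segment $[p-q,p+q]$ with $q\ne0$. The function $f(x)=\lr{p,x}+\sin\lr{q,x}$ satisfies $h(\pm df)=1$, so its level sets form a metric foliation. They are cylinders over a sine curve. Since a sine curve has isolated inflection points, they are not preimages of orbits of a group of affine maps.
\end{example}

\begin{cor}\label{cor:lp}
Let $1<r,s<\infty$ with $1/r+1/s=1$. If $s$ is not an even integer, then every metric foliation of $\ell_r^m$ consists of parallel affine subspaces. If $s\geq4$ is an even integer and $m$ is large, then $\ell^m_r$ has a metric foliation whose leaves are not the orbits of a group of isometries of $\ell_r^m$.
\end{cor}

\begin{proof}
The dual of $\ell^m_r/K$ is a subspace of $\ell_s^m$. On it $h^s=\sum_j|\lambda_j|^s$, for pairwise independent linear forms $\lambda_j$ that separate points. If $s$ is not an even integer, this function fails to be smooth exactly on $\bigcup\ker\lambda_j$. A connected group of linear isometries therefore fixes every $\lambda_j$, and is trivial.

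If $s$ is even, the $s$-th power of the Euclidean norm of $\R^3$ is an average, hence a finite sum, of $s$-th powers of linear forms (Hilbert's identity). So $\ell_2^3$ is a quotient of $\ell^m_r$ for large $m$, and we can pull back a foliation by helices. For $r\ne2$, a connected group of isometries of $\ell_r^m$ consists of translations.
\end{proof}

The Euclidean proof starts from an affine leaf, found over a soul of the quotient. It then uses O'Neill's equations to show that the integrability tensor is parallel along this leaf. A merely differentiable norm has no connection or curvature, so we work on the conormal bundle and find the affine leaf last:

\vspace{0.2cm}
\textbf{Step 1:} $V$ is spanned by a polynomial $k$-vector field $\omega$ of degree at most $k$.

\textbf{Step 2:} $\omega$ is bounded on a tube around a leaf.

\textbf{Step 3:} $\omega$ is a product of commuting affine vector fields.
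\vspace{0.2cm}

The idea of playing polynomial growth of the leaf volume against boundedness comes from \cite{GW01}. Polynomiality itself will follow from a theorem of algebraic geometry. Recall that a \textit{formal-rational function} along a subvariety is given, locally in the Zariski topology, by quotients of regular functions on the formal completion.

\begin{theorem}[Hironaka--Matsumura \cite{HM}, Theorem 3.3]\label{thm:HM}
Every formal-rational function along a connected subvariety of positive dimension of complex projective space is a rational function on the projective space.
\end{theorem}

We only use it for a line. From now on, $\cF$ is as in Theorem \ref{thm:main}, with $n,k\geq1$.

\subsection{Equidistance}
A set is \textit{saturated} if it is a union of leaves. The next lemma adapts the usual construction of rectangles for an Ehresmann connection \cite{BH}.

\begin{lemma}\label{lem:equi}
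Let $x,x'$ lie on the same leaf, let $a\in E$ and let $r>\|a-x\|$. Then the leaf through $a$ contains a point $a'$ with $\|a'-x'\|\le r$.
\end{lemma}

\begin{proof}
Put $\xi=a-x$. For $z\in E$ and $\bar u\in E/V_z$ with $\|\bar u\|<r$, choose a representative $\sigma(z,\bar u)\in\bar u$, smoothly in $(z,\bar u)$, so that $\|\sigma\|<r$ and $\sigma(z,\xi+V_z)=\xi$. These conditions are convex and can be met locally, so a partition of unity provides $\sigma$.

Let $\lambda_0\colon[0,1]\to E$ be a leafwise path from $x$ to $x'$. We deform it through leafwise paths $\lambda_t$, $0\le t\le1$, with $\lambda_t(0)=x+t\xi$ and $\|\partial_t\lambda_t\|<r$. Then $a'=\lambda_1(1)$ is as required.

Such paths stay in a compact set known in advance. Cover this set by finitely many open sets, each relatively compact in the domain of a submersion with connected fibers that defines $\cF$. There is $\delta>0$ such that a curve of speed less than $r$, starting in one of these open sets, stays in a compact part of the corresponding domain for time $\delta$. It suffices to continue the deformation for time $\delta$.

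Subdivide the current path into arcs, each contained in one of the open sets. Consider an arc, with submersion $\pi$. Suppose that the trajectory $c$ of its initial point is already defined and satisfies $c'=\sigma(c,c'+V_c)$; for the first arc, $c(t)=x+t\xi$. Move each point of the arc by the equation $z'=\sigma(z,\bar u)$, where $d\pi(\bar u)=(\pi\circ c)'$. Then $\pi(z(t))=\pi(c(t))$, and $\|\bar u\|=\|c'+V_c\|<r$ because $\cF$ is metric. So the solutions exist for time $\delta$, and the end point of the arc supplies the trajectory for the next arc.
\end{proof}

Three consequences will be used. Any two leaves are at finite Hausdorff distance. The leaves that meet a neighborhood of $x$ cover a tube of positive radius around the leaf through $x$. Finally, if $A$ is saturated, then
\[
d_A(x)=\inf_{a\in A}\|a-x\|
\]
is constant on leaves. So is $\inf_{a\in A}\|x-a\|$, since $\cF$ is also metric for the reversed norm.

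\subsection{The conormal bundle}
The symbol $\perp$ denotes annihilators. Let
\[
\cN=\{(x,p)\in E\times E^*~|~p\in V_x^\perp\},\qquad \gamma\colon\cN\to E^*,\quad\gamma(x,p)=p .
\]
A smooth local function $f$ is \textit{basic} if $df$ vanishes on $V$. For $(x,p)\in\cN$, choose a basic $f$ with $df_x=p$ and define
\[
T=T_{x,p}\colon V_x\to E^*,\qquad \lr{Tv,w}=\Hess_x f(v,w)=-\lr{p,D_wv}.
\]
In the last expression $v$ is extended to a section of $V$. It shows that $T$ is independent of $f$ and linear in $p$. The form $b_{x,p}(v,v')=\lr{Tv,v'}$ on $V_x$ is symmetric.

The tangent space of $\cN$ consists of the pairs $(w,q)$ with $\lr{q,v}=\lr{Tv,w}$ for all $v\in V_x$. Hence
\begin{equation}\label{eq:dgamma}
\ker d\gamma=(\im T)^\perp,\qquad \im d\gamma=(\ker T)^\perp .
\end{equation}
The canonical symplectic form of $E\times E^*$, restricted to $\cN$, has kernel $\{(v,Tv)~|~v\in V_x\}$. The integral manifolds of this kernel, called \textit{characteristics}, are locally the graphs of differentials of basic functions over pieces of leaves. They describe the linear holonomy of covectors. Thus the metric condition says that $h\circ\gamma$ \emph{is constant on characteristics}. In particular,
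\begin{equation}\label{eq:support}
\|\xi\|=1,\quad\lr{p,\xi}=h(p)\quad\Longrightarrow\quad\xi\in(\im T_{x,p})^\perp,
\end{equation}
because $\lr{\gamma,\xi}$, restricted to the characteristic, is maximal at $(x,p)$.

Let $d$ be the maximal rank of $T$, and let $\cN^\circ\subset\cN$ be the open set where it is attained. There $\gamma$ has constant rank $n+d$. If $d=0$, the image of $\gamma$ is locally an $n$-manifold that contains open pieces of the $n$-planes $V_x^\perp$. Then $V$ is constant and Theorem \ref{thm:main} holds with $\phi$ trivial. We assume $d\geq1$.

\section{$V$ is polynomial}\label{sec:poly}

\subsection{Replacing the norm}
A smooth function $\psi$ defined near $p\in E^*$ is \textit{adapted} at $(x,p)\in\cN^\circ$ if its Hessian is positive definite and $d\psi_{p'}\in(\im T_{x',p'})^\perp$ for all $(x',p')\in\cN$ near $(x,p)$. A point of $\cN^\circ$ is \textit{good} if it has an adapted function.

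\begin{lemma}\label{lem:good}
The good points are open and dense in $\cN^\circ$.
\end{lemma}

\begin{proof}
Openness is clear. Let $\cU\subset\cN^\circ$ be a small open set, so that $\gamma$ is a submersion of $\cU$ onto a submanifold $\cP\subset E^*\setminus\{0\}$. Consider the local vector fields $p\mapsto T_{x(p),p}v(p)$ on $\cP$, where $(x(p),p)$ is a local section of $\gamma|_{\cU}$ and $v(p)\in V_{x(p)}$. Each value of such a field is the velocity of a curve on which $h$ is constant. As $h$ is Lipschitz, it is constant on the integral curves of these fields, hence on the orbits of the family. By Sussmann's orbit theorem \cite{Su}, the orbits form a regular foliation near a point $p_0$ at which their dimension is maximal.

Let $Z$ be a small closed disc around $p_0$ in its leaf. Since $Z$ lies on a strictly convex sphere of $h$, some linear function $\xi_0\in E$ attains its maximum on $Z$ only at $p_0$. For $\xi$ near $\xi_0$ the maximum of $\xi|_Z$ is interior, and for almost all $\xi$ this restriction is a Morse function. Fix such a $\xi$, with a non-degenerate maximum at $p\in Z$.

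Extend the foliation of $\cP$ to a neighborhood of $p$ in $E^*$, as the fibers of a submersion $I=(I_j)$ with $I(p)=0$. Then $\xi=\sum c_j\,dI_j$ at $p$, for some constants $c_j$. For a regular curve $z(s)$ in $Z$ with $z(0)=p$, we have at $s=0$
\[
\Hess\Big(\sum c_jI_j\Big)(z',z')=-\lr{z'',\xi}>0.
\]
So $\psi=\sum c_jI_j+C|I|^2$ has positive definite Hessian near $p$ when $C$ is large. It is adapted at the points of $\cU$ over $p$.
\end{proof}

Given a function $\psi$ adapted at $(x,p)$, we write
\[
\xi(p')=d\psi_{p'}\in E,\qquad \xi=\xi(p),\qquad g=\Hess_p\psi\colon E^*\to E,\qquad x_t=x+t\xi .
\]
The maps $\Phi_t(x',p')=(x'+t\xi(p'),p')$ form the Hamiltonian flow of $\psi$. By \eqref{eq:dgamma}, its generator is tangent to $\cN$ near $(x,p)$. Whenever $\Phi_t$ sends a neighborhood of $(x,p)$ in $\cN$ into $\cN$, it sends characteristics to characteristics. In that case
\begin{equation}\label{eq:jacobi}
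1+tgT\colon V_x\to V_{x_t}\ \text{ is an isomorphism},\qquad T_{x_t,p}\circ(1+tgT)=T .
\end{equation}
So far we know this only for small $t$.

\begin{prop}\label{prop:affine}
If $(x,p)\in\cN^\circ$ and $w\in(\im T_{x,p})^\perp$, then $(x+w,p)\in\cN$.
\end{prop}

\begin{proof}
We first show that the fibers of $\gamma|_{\cN^\circ}$, seen as submanifolds of $E$, have zero second fundamental form. By continuity it suffices to consider a good point $(x,p)$. Put $K=\ker T$ and write $V_x=K\oplus V'$.

Let $t=1/\tau$ be small and let $q$ annihilate $V_{x_t}=K\oplus(\tau+gT)V'$. For small $s$, the point $\Phi_{-t}(x_t,p-\tau sq)$ lies in $\cN$. So every section $v$ of $V$ satisfies
\[
\Big\langle p-\tau sq,\ v\Big(x+s\,gq-\frac{\tau s^2}{2}D^2\xi(q,q)+O(s^3)\Big)\Big\rangle=0 .
\]
The coefficient of $s^2$ gives
\begin{equation}\label{eq:second}
\lr{p,D^2v(gq,gq)}=\tau\,Q_v(q),
\end{equation}
where the quadratic form $Q_v$ does not depend on $\tau$.

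The sum $K\oplus(\tau+gT)V'$ is still direct at $\tau=0$. Indeed, if $w=gTv'$ lies in $K$, then $\lr{Tv',gTv'}=\lr{Tw,v'}=0$, so $v'=0$. Hence the annihilator of this sum has a basis that is rational in $\tau$ and remains a basis at $\tau=0$. An identity between rational functions that holds for large $\tau$ holds identically, so \eqref{eq:second} is valid at $\tau=0$. That is,
\[
\lr{p,D^2v(w,w)}=0\qquad\text{for all }w\in(\im T)^\perp\cap g(K^\perp).
\]
A curve $x(s)$ in the fiber with $x'(0)=w$ satisfies $\lr{p,D^2v(w,w)}=\lr{Tv,x''(0)}$. Thus the second fundamental form vanishes on $(\im T)^\perp\cap g(K^\perp)$, which is a complement of $K$ in the tangent space $(\im T)^\perp$. By \eqref{eq:dgamma}, $K^\perp$ is the tangent space at $p$ of the local image of $\gamma$, so $\ker T$ is locally constant along the fiber. The vectors of $K$ are therefore constant tangent fields of the fiber, and the second fundamental form vanishes altogether.

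Now let $(x,p)\in\cN^\circ$ be arbitrary. Choose a linear map $\Pi\colon E^*\to\R^{n+d}$ such that $\Pi\circ\gamma$ is a submersion at $(x,p)$. By Sard's theorem there are points $(x_i,p_i)\to(x,p)$ for which $\Pi(p_i)$ is a regular value of $\Pi\circ\gamma$ on all of $\cN$. The whole fiber $\gamma^{-1}(p_i)$ then lies in $\cN^\circ$. It is a closed submanifold of $E$ with zero second fundamental form, so it contains $x_i+(\im T_{x_i,p_i})^\perp$. As $\cN$ is closed, the claim follows in the limit.
\end{proof}

Consequently, at a good point, \eqref{eq:jacobi} holds \emph{for all real $t$}, and $\psi$ is adapted at every $(x_t,p)$.

\subsection{The kernel of $T$}
The next lemma plays the role of the splitting claim behind the first gap discussed in \cite{SW}. Its last paragraph is a flat version of Wilking's decomposition into vanishing and parallel Jacobi fields \cite{Wi}.

\begin{lemma}\label{lem:kernel}
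The subspace $\ker T$ is locally constant on the set of good points.
\end{lemma}

\begin{proof}
Let $(x,p)$ be good, let $K=\ker T_{x,p}$, and let $\cP$ be the image under $\gamma$ of a small neighborhood of $(x,p)$. By \eqref{eq:dgamma}, we must show that the Gauss map $p'\mapsto T_{p'}\cP$ has zero differential at $p$.

For $v\in V_x$ and $v_t=(1+tgT)v$, equation \eqref{eq:jacobi} gives
\begin{equation}\label{eq:definite}
b_{x_t,p}(v_t,v_t)=\lr{Tv,v}+t\lr{Tv,gTv}.
\end{equation}
For large $t$, this form is positive semidefinite, of rank $d$, with kernel $K$. Fix such a $t$ and let $q\in V_{x_t}^\perp$. With respect to a splitting $V_{x_t}=V'\oplus K$,
\[
b_{x_t,p+\varepsilon q}=\begin{pmatrix}A+\varepsilon A'&\varepsilon B\\ \varepsilon B^{\mathsf T}&\varepsilon C\end{pmatrix},\qquad A>0 .
\]
Its rank is at most $d$, so $\varepsilon C=\varepsilon^2B^{\mathsf T}(A+\varepsilon A')^{-1}B$ for small $\varepsilon$. This forces $C=0$ and then $B=0$. So $b_{x_t,p+\varepsilon q}$ has kernel $K$, and by dimension so does $T_{x_t,p+\varepsilon q}$. Since $\gamma\circ\Phi_t=\gamma$, the Gauss map of $\cP$ is constant along $p+\varepsilon q$.

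It remains to see that the spaces $V_{x_t}^\perp$, for large $t$, span $T_p\cP=K^\perp$. Let $v_0$ lie in $V_{x_t}=(1+tgT)V_x$ for all large $t$. This is a polynomial condition on $t$, so it holds for all $t$. Near $t=0$ write $v_0=(1+tgT)\sum_{j\geq0}t^jv_j$ with $v_j\in V_x$. Then $gTv_j=-v_{j+1}$, so the $v_j$ span a $gT$-invariant subspace of $V_x$. On it $gT$ is self-adjoint for the inner product $g^{-1}$, and by \eqref{eq:jacobi} it has no non-zero real eigenvalue. Hence $Tv_0=0$, that is, $v_0\in K$.
\end{proof}

\subsection{Rationality}
We say that a $k$-vector field is \textit{formally tangent} at $x$ if its class in $\Lambda^kE/\Lambda^kV$ vanishes to infinite order at $x$. A polynomial $k$-vector field $\omega$ is \textit{reduced} if its components have no common factor. Their common complex zeros then have codimension at least two, so the components have no common factor in any ring of formal power series either. We will use this in the following form:
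\begin{equation}\label{eq:reduced}
\begin{minipage}{0.85\textwidth}
\emph{if the Taylor series of a reduced $\omega$ at a point is a multiple of a series with non-zero constant term, then $\omega$ does not vanish at that point.}
\end{minipage}
\end{equation}

\begin{prop}\label{prop:formal}
Let $\psi$ be adapted at $(x,p)$. Then some reduced polynomial $k$-vector field $\omega$ of degree $d$ is formally tangent at $x$. If $d=k$, then $\omega$ has no zero on the complex line $x+\C\xi$, and
\begin{equation}\label{eq:line}
\omega(x+t\xi)=\bigwedge_{i=1}^k(v_i+t\,gTv_i),\qquad\text{where }\ \omega(x)=v_1\wedge\dots\wedge v_k .
\end{equation}
\end{prop}

\begin{proof}
Let $K=\ker T$. By Lemma \ref{lem:kernel}, $K\subset V$ near every $x_t$. So $V$ and the basic functions are locally invariant under translation by $K$ there. Moreover $\xi\notin K$: the strictly convex function $\psi|_{K^\perp}$ is constant along a regular curve through $p$, namely the image of a suitable curve in the characteristic, so $p$ is not a critical point of it. All the data along the line $x+\R\xi$ thus descend to $E/K$. We may assume $K=0$ and $d=k$, and in general multiply the resulting field by a basis of $K$.

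The map $1+\tau gT$ is injective on $V_x\otimes\C$ for every $\tau\in\C$. Indeed, a kernel vector $v\neq0$ satisfies $\lr{g^{-1}v,\bar v}+\tau\lr{Tv,\bar v}=0$. Then $\tau$ is real, which contradicts \eqref{eq:jacobi}.

Let $f$ be basic with $df_x=p$ and put $B=\Hess_xf$. For $\tau\in\C\cup\{\infty\}$, let $M=g^{-1}+\tau B$, or $M=B$ if $\tau=\infty$. We claim that, for each $\tau$, one can choose $f$ so that $M$ is non-degenerate. This is clear for $\tau=0$. Otherwise, adding to $f$ a quadratic expression in basic functions vanishing at $x$ changes $B$ by an arbitrary real symmetric form on $E/V_x$. As $\det M$ is polynomial in this form, it suffices to find a complex form that works. Over $\C$, let $W$ be the $M$-orthogonal space of $V_x$, which is unaffected by the change. Choose the form so that $M$ is non-degenerate on $W/(W\cap V_x)$. Then $\ker M\subset V_x$, and $M$ is injective on $V_x$. This proves the claim.

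Let $v_1,\dots,v_k$ be a frame of $V$ near $x$. By \eqref{eq:jacobi}, for $z$ near $x$ and all real $t$, the vectors
\begin{equation}\label{eq:frame}
v_i(z)+t\,(\Hess_{df_z}\psi)(\Hess_zf)\,v_i(z)
\end{equation}
form a basis of $V$ at $\Psi_t(z)=z+t\xi(df_z)$. The Taylor series of $\Psi_t-x_t$ at $x$ has coefficients in $\R[t]$ and linear part $1+tgB$. So the inverse series has coefficients in $\R[t,1/\det(1+tgB)]$. Substituting it in \eqref{eq:frame}, we obtain a frame of $V$ at $x_t+\zeta$ whose Taylor coefficients in $\zeta$ lie in this ring. Its constant terms $(1+tgT)v_i$ are independent for all $t\in\C$.

At infinity, put $s=1/t$ and multiply \eqref{eq:frame} by $s$. We have
\[
s(\Psi_t(z)-x_t)=s(z-x)+\xi(df_z)-\xi,
\]
with linear part $s+gB$. In the same way we obtain a frame whose Taylor coefficients in the variable $s\zeta$ lie in $\R[s,1/\det(s+gB)]$. Its constant terms $(s+gT)v_i$ are independent also at $s=0$.

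Let $\zeta$ range over a hyperplane complementary to $\xi$. Then $(t,\zeta)$ and $(s,s\zeta)$ are two affine charts of complex projective space, and they cover the projective closure $\ell$ of $x+\C\xi$. By the claim, each point of $\ell$ has a Zariski neighborhood on whose formal completion one of our frames is regular. The resulting maps to the Grassmannian agree on overlaps, because for almost all real $t$ they give the Taylor expansion of $V$. So the ratios of the Pl\"ucker coordinates of $V$ are formal-rational along $\ell$. By Theorem \ref{thm:HM} they are expansions of rational functions, which are real since their Taylor series are. Clearing denominators yields a reduced $\omega$ that is formally tangent at $x$.

By \eqref{eq:reduced}, applied in both charts, the homogenization of $\omega$ has no zero on $\ell$. The same is true of the right side of \eqref{eq:line}, homogenized in degree $k$. Both represent the same map on $\ell$, so they have the same degree and agree up to a constant factor.
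\end{proof}

\begin{prop}\label{prop:global}
There is a reduced polynomial $k$-vector field $\omega$ of degree $d$ that has no zero in $E$ and spans $\Lambda^kV$ everywhere.
\end{prop}

\begin{proof}
Let $R_x$ be the space of polynomial $k$-vector fields of degree at most $d$ that are formally tangent at $x$. The set $\{(x,\omega)~|~\omega\in R_x\}$ is closed, so $\dim R_x$ is upper semicontinuous. Let $X\subset E$ be the projection of $\cN^\circ$. By Lemma \ref{lem:good} and Proposition \ref{prop:formal}, $R_x\ne0$ on the closure of $X$. Any two non-zero elements of $R_x$ are proportional over the rational functions. So a non-zero $R_x$ consists of all polynomial multiples, of degree at most $d$, of one reduced field. In particular, it is determined by any of its non-zero elements.

We claim that $R_x$ is constant on every connected open set $O$ on which it is non-zero. Let $O'\subset O$ be the open subset where its dimension is minimal. Locally on $O'$, the space $R_x$ is cut out by the vanishing of a jet of fixed finite order, so these spaces form a smooth bundle. Let $x\mapsto\omega_x$ be a local section. The equations expressing $\omega_x\in R_x$ involve jets of all orders, and differentiating them in $x$ shows that the derivatives of $x\mapsto \omega_x$ again lie in $R_x$. Thus $R_x$ equals a fixed space $R$ on each component of $O'$. At a boundary point $x\in O$ of this component we have $R_x\supset R$, hence $R_x=R$. So the component is all of $O$, as claimed.

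Take a good point and the field $\omega$ given there by Proposition \ref{prop:formal}. By the claim, $\omega$ is tangent to $V$ on an open subset of $X$. Hence it defines an analytic foliation of $\{\omega\ne0\}$ whose operator $T$ reaches rank $d$ over a non-empty Zariski open set.

The set $Y=\{x~|~\omega\in R_x\}$ is closed and non-empty. Let $x\in Y$. By \eqref{eq:reduced}, $\omega(x)\neq0$, and $V$ agrees with the analytic distribution to infinite order at $x$. In local frames, the $d\times d$ minors of $T_{z,p}$ are polynomials in $p\in V_z^\perp$ with coefficients smooth in $z$. It follows that some derivative of one of these coefficients is non-zero at $x$. Therefore $X$ is dense in a ball around $x$, and by the claim this ball lies in $Y$. So $Y=E$.
\end{proof}

\section{$\omega$ is bounded along the leaves}\label{sec:bounded}

Let $K$ be the kernel of $T$ at a good point. By Lemma \ref{lem:kernel}, $K\subset V$ on an open set, and by Proposition \ref{prop:global} this holds everywhere. So $\cF$ is the preimage of a metric foliation of $E/K$. The quotient norm is differentiable, because its dual is $h|_{K^\perp}$. We replace $E$ by $E/K$ and assume from now on that
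\[
d=k .
\]

Contracting $\omega$ with a constant volume form gives a polynomial $n$-form $\theta$ of degree $k$ that spans $\Lambda^nV^\perp$. Let $\omega_k$ and $\theta_k$ be the homogeneous parts of degree $k$. On decomposable $n$-covectors define $m(0)=0$ and
\[
m(p_1\wedge\dots\wedge p_n)=\Big(\vol\Big\{\lambda\in\R^n~\Big|~h\Big(\sum\lambda_ip_i\Big)\le1\Big\}\Big)^{-1}.
\]
This function is continuous, homogeneous of degree one and positive away from $0$.

Locally $\theta=e^\chi df_1\wedge\dots\wedge df_n$ with basic $f_i$, and $m(df_1\wedge\dots\wedge df_n)$ is locally constant along leaves because $\cF$ is metric. Hence $\log m(\theta)$ is smooth along the leaves. Its leafwise differential $\beta=d\chi|_V$ satisfies
\begin{equation}\label{eq:beta}
i_v\,d\theta=\beta(v)\,\theta,\qquad v\in V.
\end{equation}

Let $\cN^\times\subset\cN^\circ$ be the open set where $b$ is non-degenerate. It is non-empty by \eqref{eq:definite}. For $(x,p)\in\cN^\times$ we have $E=V_x\oplus(\im T)^\perp$, so each $\bar u\in E/V_x$ has a unique representative
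\[
\xi=\xi(x,p,\bar u)\in(\im T_{x,p})^\perp .
\]
All triples $(x,p,\bar u)$ with $(x,p)\in\cN$ form a connected analytic manifold $\cE$, and $\xi$ is meromorphic on it. For $v\in V_x$, let $\dot\xi(v)$ be the derivative of $\xi$ when $x$ moves in the direction $v$ and both $p$ and $\bar u$ are transported by the linear holonomy.

\begin{lemma}\label{lem:transport}
Let $(x,p)\in\cN^\times$, $\bar u\in E/V_x$ and $\omega(x)=v_1\wedge\dots\wedge v_k$. For all $t\in\R$ and $v\in V_x$:
\begin{enumerate}[$(i)$]
\item $\omega(x+t\xi)=\bigwedge_i\big(v_i+t\dot\xi(v_i)\big)$; in particular, $v+t\dot\xi(v)\in V_{x+t\xi}$;
\item $\beta\big(v+t\dot\xi(v)\big)=\beta(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In view of \eqref{eq:beta}, both items are meromorphic identities on $\cE$. It suffices to prove them on an open subset.

Take a good point of $\cN^\times$. Near it $\gamma$ is a submersion, and by Proposition \ref{prop:affine} the space $\im T$ depends only on $p$. This distribution on $E^*$ is integrable, with the images of the characteristics as integral manifolds. If we add a small linear combination of $n$ independent first integrals to an adapted function, it stays adapted. So the triples $(x,p,d\psi_p+V_x)$, with $\psi$ adapted at $(x,p)$, fill an open subset of $\cE$.

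Consider such a triple, and a curve $(x(s),p(s))$ in the characteristic through $(x,p)$. For each $t$, the curve $x(s)+t\,d\psi_{p(s)}$ lies in a leaf. Differentiating at $t=0$ shows that the class of $d\psi_{p(s)}$ is transported by the linear holonomy. Hence $\xi=d\psi_p$ and $\dot\xi(v)=gTv$, and $(i)$ is \eqref{eq:line}.

For $(ii)$, evaluate \eqref{eq:beta} at $x+t\xi$ on the vector $v+t\dot\xi(v)$. The left side is a polynomial in $t$ of degree at most $k$. By Proposition \ref{prop:formal}, $\theta(x+t\xi)$ has degree $k$ and no complex zero. So the factor $\beta(v+t\dot\xi(v))$ is a polynomial of degree zero.
\end{proof}

We now return to the given norm.

\begin{prop}\label{prop:bounded}
There is a leaf $L$ such that $\omega$ is bounded on a tube of positive radius around $L$.
\end{prop}

\begin{proof}
Let $(x,p)\in\cN^\times$ with $h(p)=1$, and choose $\xi_0$ with $\|\xi_0\|=\lr{p,\xi_0}=1$. Its class $\bar u$ has quotient norm $1$. Transport $(p,\bar u)$ along a leafwise path to $(x',p',\bar u')$, and pick a representative $\xi'$ of $\bar u'$ of norm $1$. Then $\lr{p',\xi'}=1=h(p')$, so $p'$ is the differential of the norm at $\xi'$. If $(x',p')\in\cN^\times$, then $\xi'=\xi(x',p',\bar u')$ by \eqref{eq:support}. Thus $\xi$ has norm $1$ wherever it is defined along the transport.

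On the universal cover of the leaf through $x$, the form $b_{x',p'}$ degenerates only on a proper analytic subset. So every point of the leaf is reached by a piecewise analytic path $x(s)$ that meets this subset finitely many times. On each piece, $\xi(s)$ is meromorphic and bounded, hence analytic. By Lemma \ref{lem:transport}, the path $x(s)+t\xi(s)$ is leafwise, and $m(\theta(x(s)+t\xi(s)))/m(\theta(x(s)))$ does not depend on $s$. Dividing by $t^k$ and letting $t\to\infty$, we get
\begin{equation}\label{eq:ratio}
\frac{m(\theta_k(\xi(s)))}{m(\theta(x(s)))}=\frac{m(\theta_k(\xi_0))}{m(\theta(x))}.
\end{equation}

This constant is not zero. Indeed, since $T$ is injective, $x'\mapsto p'$ is injective on a neighborhood of $x$ in its leaf. As $\xi'$ determines $p'$, the smooth map $x'\mapsto\xi'$ is injective too, so it has rank $k$ somewhere. There $\omega_k(\xi')=\bigwedge_i\dot\xi(v_i)\neq0$, by Lemma \ref{lem:transport}$(i)$.

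The numerator on the left of \eqref{eq:ratio} is at most the maximum $C$ of $m\circ\theta_k$ on the unit sphere. Therefore
\[
m(\theta)\le C\,\frac{m(\theta(x))}{m(\theta_k(\xi_0))}
\]
on the whole leaf through $x$. Now let $(x,p)$ range over a compact neighborhood in $\cN^\times\cap\{h=1\}$. The admissible triples $(x,p,\xi_0)$ form a compact set, so the bound is uniform. Thus $\omega$ is bounded on the union of the leaves meeting some open set, and Lemma \ref{lem:equi} provides the tube.
\end{proof}

\section{The leaves are orbits}\label{sec:orbits}

Let $F\subset E$ be the common kernel of the linear forms that are bounded on $L$.

\begin{lemma}\label{lem:translation}
$\omega$ is invariant under translation by $F$.
\end{lemma}

\begin{proof}
Let $\cB$ be the algebra of polynomials that are bounded on $L$ together with all their derivatives. It contains the polynomials on $E/F$. It also contains the components of $\omega$, by Proposition \ref{prop:bounded} and the equivalence of norms on polynomials of bounded degree.

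Let $P\in\cB$ have degree $j\geq1$ and leading part $P_j$. The derivatives of order $j-1$ of $P_j$ are linear forms bounded on $L$, so they vanish on $F$. Hence $P_j$ is a polynomial on $E/F$, and $P-P_j\in\cB$. By induction on $j$, so is $P$.
\end{proof}

In particular $F\ne E$. The next lemma follows the soul construction of Cheeger--Gromoll \cite{CG}, which was applied to Euclidean foliations in \cite{GW97,Bo}.

\begin{lemma}\label{lem:soul}
A translate of $F$ is a leaf.
\end{lemma}

\begin{proof}
Write $|z|$ for the norm of the class of $z$ in $E/F$. By Lemma \ref{lem:translation}, $L+F$ is saturated. By Lemma \ref{lem:equi}, so are the sets
\[
A_R=\Big\{z~\Big|~\inf_{a\in L+F}\|z-a\|\geq R\Big\}.
\]
Since $L$ is bounded modulo $F$, there is a constant $c$ with $\{|z|\geq R+c\}\subset A_R\subset\{|z|\geq R-c\}$. The functions
\[
\varphi_R(x)=R-d_{A_R}(x)=\sup_{z\in A_R}\big(R-|z-x|\big)
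\]
are uniformly Lipschitz, $F$-invariant and constant on leaves. They satisfy $|x|-c\le\varphi_R(x)\le|x|+c$ when $|x|\le R$. So a subsequence converges, as $R\to\infty$, to a function $\varphi$ that is proper on $E/F$. The quotient norm is $C^1$ away from $0$, so on bounded sets $x\mapsto|z-x|$ is uniformly close to an affine function when $|z|$ is large. Hence $\varphi$ is convex.

Its sublevel sets show that there are non-empty closed, convex, saturated, $F$-invariant sets that are compact modulo $F$. Let $C$ be one of minimal dimension, with affine hull $\hat C$. The distribution $V$ is tangent to $\hat C$ along $C$, hence along $\hat C$ by analyticity. So $\hat C$ is saturated. If $C\ne\hat C$, then $d_{\hat C\setminus C}$ is concave on $C$, $F$-invariant and constant on leaves. The set where it is maximal on $C$ has all the listed properties and smaller dimension, a contradiction. Therefore $C=\hat C$ is a translate of $F$.

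By Lemma \ref{lem:translation}, $V$ is constant on $C$, so the leaves in $C$ are affine. A linear form that is constant on one of them is bounded on $L$, since any two leaves are at finite Hausdorff distance. It then vanishes on $F$. So $C$ is a single leaf.
\end{proof}

We can now count degrees. The count also yields the analogue of substantiality along the affine leaf, which was the issue in the second gap of \cite{SW}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose affine coordinates $(y,u)\in\R^k\times\R^n$ in which the leaf of Lemma \ref{lem:soul} is $\{u=0\}$. Then $\omega$ depends only on $u$. After scaling, near $u=0$,
\[
\omega=\rho(u)\bigwedge_{i=1}^k\big(e_i+\eta_i(u)\big),\qquad\rho(0)=1,\qquad\eta_i(u)=a_iu+O(|u|^2)\in\R^n,
\]
where $e_i$ is the standard basis of $\R^k$ and the $a_i$ are matrices. Integrability of $V$ makes the $\eta_i$ commute, so the $a_i$ commute. The maps $\exp(\sum y_ia_i)$ give the linear holonomy along $\{u=0\}$, so they preserve a norm. Hence the $a_i$ are skew-symmetric for some inner product on $\R^n$.

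The component of $\omega$ in $\Lambda^k\R^n$ is $\rho\,\eta_1\wedge\dots\wedge\eta_k$. It is not identically zero. Indeed, translation invariance and \eqref{eq:dgamma} give $F\subset(\im T)^\perp$, so $F\cap V_x=0$ for $(x,p)\in\cN^\times$. This component is a polynomial of degree at most $k$ that vanishes to order at least $k$ at the origin. Therefore
\begin{equation}\label{eq:top}
\rho\,\eta_1\wedge\dots\wedge\eta_k=a_1u\wedge\dots\wedge a_ku\not\equiv0 .
\end{equation}
It follows that there are rational maps $c_i\colon\R^n\to\R^k$ with
\[
\omega=X_1\wedge\dots\wedge X_k,\qquad X_i=(c_i(u),a_iu).
\]

The $c_i$ are affine. To see this, diagonalize the $a_i$ over $\C$, with coordinates $z_j$ and weights $\lambda_j\in\C^k$. The vectors $a_iu$ are dependent exactly when the weights with $z_j\neq0$ do not span $\C^k$. All the weights together span $\C^k$, by \eqref{eq:top}, and the non-zero ones come in pairs $\pm\lambda$. So dependence requires two coordinates to vanish, and it occurs only in codimension at least two. Elsewhere the $(k-1)$-vectors $\bigwedge_{j\ne i}a_ju$ are independent. Now
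\[
\sum_i(-1)^{i-1}c_i(u)\otimes\bigwedge_{j\ne i}a_ju
\]
is a component of $\omega$, hence a polynomial of degree at most $k$. So the $c_i$ have no poles in codimension one and are polynomials. Comparing leading terms, they have degree at most one.

Thus $V$ is spanned by the affine vector fields $X_i$. Their brackets are tangent to both $V$ and $F$, so they vanish. Near $u=0$, the condition $X_i\in V$ reads $a_iu=\sum_jc_i(u)_j\,\eta_j(u)$. Its linear part gives $c_i(0)=e_i$, because the $a_j$ are independent by \eqref{eq:top}.

Let $G$ be the group of linear parts of the $\R^k$-action generated by the $X_i$. It realizes the linear holonomy, so $h$ is constant on the $G$-orbit of each $p\in\gamma(\cN)$. As $d=k$, the set $\gamma(\cN)$ has interior points, and hence $G$ is bounded. It fixes $F$ pointwise. Taking a $G$-invariant complement of $F$ as the factor $\R^n$, we get $X_i=(e_i,a_iu)$. This is item (1), with $\phi(v)=\exp(\sum v_ia_i)$ and $d\phi$ injective.

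A covector $(p_y,p_u)$ lies in $\gamma(\cN)$ as soon as the equations $\lr{p_u,a_iu}=-\lr{p_y,e_i}$ have a solution $u$. By \eqref{eq:top} and skew-symmetry, this holds for a dense set of covectors. So $G$ preserves $h$, and the action is isometric.

Finally, we undo the reduction made at the start of Section \ref{sec:bounded}, by adding $K$ to the first factor and extending $\phi$ trivially on it. This gives items (1) and (2) in general.
\end{proof}

\end{document}
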